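# Generative Social Choice: Reaching the Core

Claude

*Autonomous unpublished manuscript*

**Abstract.** In generative social choice, a democratic process builds a slate of statements by asking a language model for statements that many members of a given group rate highly. Existing processes guarantee variants of justified representation. We determine how close the same queries can come to the *core*, which protects every coalition against every slate it can afford.

Suppose utilities are additive with levels $0,\dots,R$, and let $H_R$ be the $R$-th harmonic number. In large electorates, polynomially many queries give an $H_R$-approximation of the core up to one statement, and neither their number nor their size depends on the number of agents. For approval utilities, the slate is in the exact core. No number of queries improves on $H_R$. With $n$ agents, budget $B$ and universe $\mathcal U$, the picture changes once $\sigma=B\ln|\mathcal U|/n$ is large: the best factor attainable with polynomially many queries becomes $(1+o(1))H_R\ln\min\{B,\sigma\}$. Both bounds remain tight when queries misjudge support and cost.

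## 1 Introduction

Deliberation platforms such as Polis condense the opinions of many participants into a short list of statements. Halpern et al. (2023) modeled this task as a committee election. Fish et al. (2024) then made every well-formed statement a candidate. Such a universe cannot be listed, so their process explores it through queries to a language model.

We build on Boehmer, Fish and Procaccia (2025), who added statement lengths, a word budget and inaccurate queries. Their generative query takes a group and a utility level, and returns a statement that as many members as possible rate at that level or higher. They obtain a cost-sensitive form of balanced justified representation (BJR). They close by asking how the strength of a guarantee trades off against the complexity of the queries, and they suggest richer queries as a route to stronger axioms.

The natural target is the core. Becker, Greger and Peters (2026) recently proved that it is nonempty in approval-based committee elections, and Skowron (2026) extended the proof to costs and additive utilities, up to one candidate. Their rules inspect all candidates and weight every voter individually, while a generative query can only count supporters. We ask how much of the core survives this restriction.

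### 1.1 Our Contributions

Let $\gamma$ and $\mu$ be the accuracy of the generative query with respect to support and cost.

1. *The existing queries suffice at scale.* We give a polynomial-time process that, in large electorates, approximates the core up to one statement within a factor $H_R/(\gamma\mu)$ (Theorem 3.3). For exact queries, the factor is below $2.29$ on a six-point scale, and for approval utilities the slate is in the exact core. If statements are texts over a finite vocabulary, nothing is assumed about the agents' ratings, and each query mentions only polynomially many agents in $B$ (Corollary 3.4).

2. *The harmonic factor is optimal.* No process improves on it, even with unlimited queries that may weight the agents (Theorem 3.5).

3. *Rich universes cost exactly a logarithm.* When $\sigma$ is large, our process loses a further factor $(1+o(1))\ln\min\{B,\sigma\}$. Improving its leading constant requires exponentially many queries (Theorem 3.6).

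### 1.2 Related Work

The core of committee elections was introduced by Aziz et al. (2017). We approximate it in the coalition size, as do Jiang, Munagala and Wang (2020). The payment certificate and the harmonic entropy potential below are due to Becker, Greger and Peters (2026), who also introduced local search on this potential and its evaluation by linear programming. We use the weighted version of Skowron (2026) and three of his lemmas. Our contribution is to run this search through counting queries and to identify exactly what that costs.

Fish et al. (2024) used uniform sampling to obtain BJR from small queries. Our sampling is non-uniform, and its purpose is to simulate weights. Our lower bounds use their idea of overshadowing good statements by decoys, and we handle cost errors as Boehmer et al. (2025) do.

Other work limits access to the voters (Halpern et al., 2023; Kehne, 2026), or selects a single statement from the proportional veto core (Chooi et al., 2026). We know of no earlier core guarantee for slates in the generative query model.

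## 2 Model

Write $[y]=\{1,\dots,y\}$, $H_y=\sum_{j\le y}1/j$ and $\ln^+y=\max\{0,\ln y\}$. There is a set $N$ of $n$ agents and a universe $\mathcal U$ of statements with positive integer costs $c(\alpha)$. Agent $i$ has utility $u_i(\alpha)\in\{0,\dots,R\}$, and $R=1$ is the approval setting. Costs and utilities of sets are additive. Let
$$\operatorname{sup}(\alpha,S,\ell)=|\{i\in S:u_i(\alpha)\ge \ell\}|.$$

**General Problem Statement.** A process receives $N$, $R$, a budget $B\in\mathbb N$ and a bound $D\ge\ln|\mathcal U|$, where $D=\infty$ is allowed. It must output a slate $W\subseteq\mathcal U$ with $c(W)\le B$. It can evaluate or output only statements that a query has returned.

### 2.1 Queries

The discriminative query $\mathrm{Disc}(i,\alpha)$ returns $u_i(\alpha)$. The generative query $\mathrm{Gen}(S,\ell,x)$ is posed relative to a current slate $W$ of cost at most $B$. For $\gamma,\mu\in(0,1]$, it is *$(\gamma,\mu)$-accurate* if it returns some $\alpha^*\notin W$ with $c(\alpha^*)\le x$ and
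$$\operatorname{sup}(\alpha^*,S,\ell)\ge\gamma\cdot\operatorname{sup}(\alpha,S,\ell)\qquad\text{for all }\alpha\notin W\text{ with }c(\alpha)\le\lceil\mu x\rceil .$$
It may return nothing if no such $\alpha$ has a supporter. Errors in utility judgments are treated at the end of Section 3.2.

This is the query of Boehmer et al., except that it avoids $W$. If slates may repeat statements, as in Fish et al., we give each statement $B+1$ copies, and the exception has no effect. All our results hold under both conventions.

### 2.2 Axiom

**Definition 2.1.** A slate $W$ is in the *$(b,d)$-core* if there are no nonempty $S\subseteq N$ and $T\subseteq\mathcal U$ such that (i) $|S|\ge d\cdot c(T)\,n/B$ and (ii) $u_i(T)>u_i(W)+b$ for all $i\in S$.

The $(0,1)$-core is the core, which can be empty for general additive utilities. The $(R-1,1)$-core is Skowron's core up to one statement. The two coincide when $R=1$.

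## 3 Algorithm and Theoretical Guarantees

Set $v_i=u_i/R$ and $\lambda=n/(B+\frac12)$. A *payment system* for $W$ consists of reserves $r_i\ge0$ and payments $p_i(\alpha)\ge 0$ for $\alpha\in W$, such that
$$r_i+\sum_{\alpha\in W}p_i(\alpha)=1,\qquad \sum_{i\in N}p_i(\alpha)\le\lambda c(\alpha),\qquad p_i(\alpha)\le r_iv_i(\alpha).\tag{1}$$
If $c(W)\le B$, then $r_i\ge1/(B+1)$. The *demand* for a statement $\alpha$ is $\Delta(\alpha)=\sum_i r_iv_i(\alpha)$.

Agent $i$ has one coordinate of mass $r_i$ and weight $1$. For each $\alpha\in W$ with $v_i(\alpha)>0$, she also has a coordinate of mass $p_i(\alpha)$ and weight $v_i(\alpha)$. Her *harmonic entropy* is
$$F=\sum_{z=0}^\infty\Big(\frac1{z+1}-f_z\Big),\qquad\text{where}\quad f_z=\max_{I}\frac{\operatorname{mass}(I)}{z+\operatorname{weight}(I)}\quad(z\ge0)$$
and $I$ ranges over the nonempty sets of her coordinates. Let $E(W)$ be the largest total entropy of a payment system, and let $\Phi(W)=E(W)-\lambda c(W)$.

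Fix $\varepsilon\in(0,\frac13]$ and a failure probability $\kappa\in(0,1)$. Define
$$\eta=\frac1{8R(B+1)},\qquad J=1+16R(B+1)^2H_B,\qquad \Lambda=D+\ln\frac{3RJ}{\kappa},$$
$$t=\frac{3(B+\frac12)\Lambda}{\varepsilon^2},\qquad s=\max\Big\{\frac1{B+1},\frac nt\Big\}.$$
Let $\tilde E$ and $\tilde\Phi$ be the versions of $E$ and $\Phi$ that keep only the first $2(B+1)^3/\eta$ terms of $F$.

> **Algorithm 1: CoreProcess.** Start with $W=\emptyset$ and repeat the following round.
>
> 1. Compute a payment system attaining $\tilde E(W)$.
> 2. Form $S_0$ by including each agent $i$ independently with probability $\min\{1,r_i/s\}$. For every reserve value $z>s$, form $S_z=\{i:r_i\ge z\}$.
> 3. For each of these sets $S$, each $\ell\in[R]$ and each $x\in[B]$, call $\mathrm{Gen}(S,\ell,x)$. Compute the demand for the answer using $\mathrm{Disc}$.
> 4. If no answer $\alpha$ has $\Delta(\alpha)\ge(1+\eta)\lambda c(\alpha)$, return $W$. Otherwise add one such $\alpha$ to $W$.
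> 5. While $c(W)>B$, delete the statement whose removal leaves the largest $\tilde\Phi$.

**Differences from Boehmer et al.** Their process permanently removes agents once they are represented. Algorithm 1 instead shows well-represented agents to the language model less often, and it may withdraw earlier statements. Neither process needs to know $\gamma$ or $\mu$.

### 3.1 Warm-Up

The first lemma is the certificate argument of Becker et al. and Skowron, with an approximation factor added.

**Lemma 3.1.** *Let $d\ge1$. Suppose $W$ has a payment system in which $\Delta(\alpha)<d\,c(\alpha)n/B$ for all $\alpha\notin W$ with $c(\alpha)\le B/d$. Then $W$ is in the $(R-1,d)$-core.*

*Proof.* Suppose $(S,T)$ is a violation. Then $0<c(T)\le B/d$, and $v_i(T)\ge v_i(W)+1$ for all $i\in S$. Charge agent $i$ the amount $p_i(\alpha)$ for each $\alpha\in T\cap W$ and $r_iv_i(\alpha)$ for each $\alpha\in T\setminus W$. By (1), every $i\in S$ is charged at least
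$$1-r_i-r_iv_i(W\setminus T)+r_iv_i(T\setminus W)\ge1 .$$
Each $\alpha\in T$ collects less than $d\,c(\alpha)n/B$. Hence $|S|<d\,c(T)n/B$, a contradiction. ∎

**Lemma 3.2.** *Whatever statements the queries return, Algorithm 1 stops within $J$ rounds. It runs in time polynomial in $n$, $B$ and $R$.*

This and all remaining proofs are in Appendix A. By the two lemmas, a query that maximizes $\Delta(\alpha)/c(\alpha)$ would give the $(R-1,1)$-core. The rest of the paper measures how well counting supporters can stand in for that query.

### 3.2 Approximate Queries: Guarantees

**Theorem 3.3.** *For $(\gamma,\mu)$-accurate generative queries, with probability at least $1-\kappa$, Algorithm 1 returns a slate in the $(R-1,d)$-core, where*
$$d=(1+3\varepsilon)\,\frac{H_R}{\gamma\mu}\,\Big(1+\ln^+\min\Big\{B+1,\frac tn\Big\}\Big).$$
*If $\varepsilon\le1/(10B)$, the factor $1+3\varepsilon$ can be omitted. If $n\ge t$, the algorithm makes $O(R^2B^3H_B)$ generative queries, and on the same event each involves at most $2t$ agents.*

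The factor $H_R$ arises because a query sees one utility level at a time. The logarithm arises from reserves above $s$, which cannot be turned into sampling probabilities.

Over a vocabulary $V$, there are at most $(|V|+1)^B$ texts of at most $B$ words. Taking $\varepsilon=1/(10B)$ gives the following.

**Corollary 3.4.** *Let statements be texts over $V$, with cost equal to length. There is $t=O\big(B^4\log(|V|+1)+B^3\log(R/\kappa)\big)$ such that, for all $n\ge t$, generative queries on at most $2t$ agents yield a slate in the $(R-1,H_R/(\gamma\mu))$-core with probability at least $1-\kappa$. For approval utilities and exact queries, the slate is in the core.*

**Utility errors.** As in Boehmer et al., suppose that $\mathrm{Disc}$ errs by up to $\beta$, and that the supporters of $\alpha^*$ are counted at level $\ell-\delta$. Run Algorithm 1 on the reported utilities, clipped to $[0,R]$ and stored for reuse. In the proof of Theorem 3.3, the supporters counted for a query at level $\ell>\beta+\delta$ now have reported utility at least $\ell-\beta-\delta$. So the same demand bound holds for the utilities $\max\{0,u_i-\beta-\delta\}$. The charging argument of Lemma 3.1 then excludes every pair $(S,T)$ that satisfies (i) and
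$$\sum_{\alpha\in T\setminus W}\max\{0,u_i(\alpha)-\beta-\delta\}\ \ge\ R+\sum_{\alpha\in W\setminus T}(u_i(\alpha)+\beta)\qquad\text{for all }i\in S.$$

### 3.3 Approximate Queries: Impossibility Results

Both results allow randomization, unlimited computation, unlimited discriminative queries and any fixed additive slack $b$.

**Theorem 3.5.** *Fix $R$, $b$, $\gamma$, $\mu$ and $\varepsilon>0$. For all sufficiently large $n$ and $B$, there are an instance with $|\mathcal U|\le B^2$ and $(\gamma,\mu)$-accurate answers for which no process finds a slate in the $\big(b,(1-\varepsilon)\frac{H_R}{\gamma\mu}\big)$-core. This holds for any number of queries, even if they may assign nonnegative weights to the agents.*

**Theorem 3.6.** *Fix $R$, $b$, $\gamma$, $\mu$ and $\varepsilon>0$. There are $C,\xi_0>0$ such that the following holds whenever $n\ge B^2$ and $\xi:=\min\{B,BD/n\}\ge\xi_0$. For every process making at most $e^{Cn/B}$ generative queries, there are an instance with $\ln|\mathcal U|\le D$ and $(\gamma,\mu)$-accurate answers for which, with probability at least $0.9$, the output is outside the $\big(b,(1-\varepsilon)\frac{H_R}{\gamma\mu}\ln\xi\big)$-core.*

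In the second construction, the blocking statements draw a little support from each of about $\ln\xi$ scales of utility. Unless a query guesses who those supporters are, a decoy at a single scale answers it just as well.

**Corollary 3.7.** *Fix $R$, $b\ge R-1$, $\gamma$ and $\mu$. Let $B\to\infty$ with $n\ge B^2$ and $D\ge2\ln B$, and put $\sigma=BD/n$. Let $d^*$ be the best factor for which polynomially many queries guarantee the $(b,d^*)$-core with probability $2/3$. Then*
$$d^*=(1+o(1))\,\frac{H_R}{\gamma\mu}\cdot\begin{cases}1&\text{if }\sigma\to0,\\ \ln\min\{B,\sigma\}&\text{if }\sigma\to\infty.\end{cases}$$

*Proof.* With $\kappa=1/3$, we have $t/n=O(\sigma/\varepsilon^2)$. Apply Theorem 3.3 with $\varepsilon=\sigma^{1/3}$ in the first case and $\varepsilon=1/\ln\min\{B,\sigma\}$ in the second. The lower bounds are Theorems 3.5 and 3.6, since $n/B\ge\sqrt n$. ∎

## 4 Discussion

Two features of a generative query have separate values. The ability to add up different utility levels is worth exactly a factor $H_R$. The ability to weight agents is worth a logarithmic factor when the universe is rich relative to the electorate. In large electorates it is worth nothing, because sampling provides the weights.

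Several questions remain open. For $\sigma=\Theta(1)$, we determine the optimal factor only up to a constant. For $R>1$, our guarantee keeps the additive slack of one statement. Our agents also value the whole slate additively, whereas BJR assigns each agent a single statement, and we do not claim that our slates satisfy BJR. Finally, the results are theoretical, and their practical value depends on how accurately language models answer the queries.

## A Additional Proofs for Section 3

### A.1 Proof of Lemma 3.2

We use Lemmas 1, 2 and 4 of Skowron (2026), with his budget set to $B+\frac12$.

- **(F1)** Let $v\in(0,1]$. Cap the mass of each of an agent's coordinates at $f_v$ times its weight, and add a coordinate of weight $v$ and mass $vf_v$. The total mass remains $1$, and $F$ increases by at least $vf_0$.
- **(F2)** Dropping the last constraint in (1) does not change $E(W)$.
- **(F3)** If $\lambda c(W)>n$, then some $\alpha\in W$ satisfies $E(W)-E(W\setminus\{\alpha\})<\lambda c(\alpha)$.

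**Truncation.** Every set that we evaluate has at most $B+1$ statements. By (1), the reserve coordinate has the largest ratio of mass to weight. Thus $f_0=r_i$, and the maximum defining $f_z$ is attained by a set containing the reserve. It follows that
$$\frac1{z+B+2}\le f_z\le\frac1{z+1}.$$
The omitted terms of $F$ are therefore nonnegative and sum to at most $\eta/(2(B+1)^2)$ per agent. With $\zeta=\eta\lambda/(2(B+1))$, we get $E-\zeta\le\tilde E\le E$, and the system in Step 1 has entropy at least $E(W)-\zeta$.

Moreover, $f_z\le y$ holds if and only if $\sum_j\max\{0,\operatorname{mass}_j-y\operatorname{weight}_j\}\le zy$. So $\tilde E$ is the value of a linear program of polynomial size.

**Adding a statement.** We need a quantitative form of Skowron's addition argument. Let $\alpha$ be the statement added in Step 4. Apply (F1) with $v=v_i(\alpha)$ to every agent with $v_i(\alpha)>0$. The total entropy increases by at least $\Delta(\alpha)$, and no old payment increases.

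Each such agent had total weight at most $B+1$ and has $v\ge1/R$. Hence
$$f_v\le r_i\,\frac{B+1}{B+1+v}\le\frac{r_i}{1+\eta}.$$
The total payment $Y$ to $\alpha$ is thus at most $\Delta(\alpha)/(1+\eta)$.

Regard the old system as paying $0$ to $\alpha$, which leaves its entropy unchanged. Mix the new and old systems with weights $\theta=\min\{1,\lambda c(\alpha)/Y\}$ and $1-\theta$. The mixture satisfies the first two constraints in (1). Since $F$ is concave in the masses, the mixture gains at least $\theta\Delta(\alpha)\ge(1+\eta)\lambda c(\alpha)$ in entropy. By (F2),
$$\Phi(W\cup\{\alpha\})\ge\Phi(W)+\eta\lambda-\zeta .$$

**Deleting statements.** If $c(W)>B$, then $\lambda c(W)>n$ because costs are integers. By (F3), some deletion increases $\Phi$, so the deletion chosen in Step 5 decreases $\Phi$ by at most $\zeta$. There are at most $B$ deletions per round.

Every round but the last thus increases $\Phi$ by at least $\eta\lambda-(B+1)\zeta=\eta\lambda/2$. Initially $\Phi=0$. For a feasible slate, $f_z\ge1/(z+B+1)$, and so $\Phi\le nH_B$. The number of rounds is at most $1+2nH_B/(\eta\lambda)\le J$. ∎

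### A.2 Proof of Theorem 3.3

**The sample is accurate.** Fix a round and condition on the past. Let
$$w(\alpha,\ell)=\sum_{i:\,u_i(\alpha)\ge\ell}\min\{r_i,s\}.$$
This is the expectation of $s\cdot\operatorname{sup}(\alpha,S_0,\ell)$. We want
$$|s\cdot\operatorname{sup}(\alpha,S_0,\ell)-w(\alpha,\ell)|\le\varepsilon\max\{w(\alpha,\ell),\lambda\}\qquad\text{for all }\alpha,\ell.\tag{2}$$
If $s=1/(B+1)$, then $S_0=N$ and the left side is zero. If $s=n/t$, Chernoff's bound shows that a given pair $(\alpha,\ell)$ violates (2) with probability at most $2e^{-\varepsilon^2\lambda/(3s)}=2e^{-\Lambda}$. In that case we also have $\mathbb E|S_0|\le t$, so $|S_0|>2t$ has probability at most $e^{-t/3}\le e^{-\Lambda}$.

A union bound over all rounds gives failure probability at most $3RJ|\mathcal U|e^{-\Lambda}\le\kappa$. Assume that no failure occurs. Since (2) covers every statement, it applies however the queries choose their answers.

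**No demand is large.** Consider the last round. Fix $\alpha\notin W$ with $c(\alpha)\le B/d\le\mu B$, and put $x=\lfloor c(\alpha)/\mu\rfloor$. Then $x\in[B]$ and $\lceil\mu x\rceil\ge c(\alpha)$. Fix $\ell\in[R]$ and let
$$y=(1+\eta)\lambda xR/\ell\ \ge\ \lambda .$$
The algorithm stopped, so every answer $\alpha^*$ to a query with parameters $\ell$ and $x$ satisfies
$$\sum_{i:\,u_i(\alpha^*)\ge\ell}r_i\ \le\ \frac R\ell\,\Delta(\alpha^*)\ \le\ y.\tag{3}$$

For the query on $S_0$, (2) and (3) give $s\cdot\operatorname{sup}(\alpha^*,S_0,\ell)\le(1+\varepsilon)y$. By accuracy, $s\cdot\operatorname{sup}(\alpha,S_0,\ell)\le(1+\varepsilon)y/\gamma$. This also holds if nothing was returned. Applying (2) to $\alpha$ yields
$$w(\alpha,\ell)\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac y\gamma .$$

For real $z\in(s,1]$, the set $S_z=\{i:r_i\ge z\}$ is empty or was queried. By (3), the answer has at most $y/z$ supporters in $S_z$ at level $\ell$. Thus $\operatorname{sup}(\alpha,S_z,\ell)\le y/(\gamma z)$, and
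$$\sum_{i:\,u_i(\alpha)\ge\ell}r_i=w(\alpha,\ell)+\int_{\min\{s,1\}}^1\operatorname{sup}(\alpha,S_z,\ell)\,dz\le\frac{1+\varepsilon}{1-\varepsilon}\Big(1+\ln^+\frac1s\Big)\frac y\gamma .$$
Summing over $\ell$ and dividing by $R$ gives
$$\Delta(\alpha)\le\rho\cdot\frac{H_R}{\gamma\mu}\Big(1+\ln^+\frac1s\Big)\frac{c(\alpha)n}B,\qquad\text{where}\quad\rho=\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{1+\eta}{1+\frac1{2B}}.$$

We always have $\rho<1+3\varepsilon$. If $\varepsilon\le1/(10B)$, then $\rho<1$, because
$$\Big(1+\frac2{9B}\Big)\Big(1+\frac1{8B}\Big)\le1+\frac3{8B}.$$
Since $1/s=\min\{B+1,t/n\}$, Lemma 3.1 gives the guarantee. Finally, if $n\ge t$, then $s\ge1$ and only $S_0$ is queried. So there are at most $RBJ$ generative queries. ∎

### A.3 Setup for the Impossibility Results

Both instances consist of *decoys*, which answer the queries, and *hidden* statements, which form a blocking slate. Every statement has $B+1$ copies, so avoiding the current slate never restricts an answer. It suffices to prove each theorem for small $\varepsilon$, with $1-O(\varepsilon)$ in place of $1-\varepsilon$.

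**Costs.** Hidden statements cost $c_h=\lceil1/\varepsilon\rceil$. Decoys cost $c_d=\lfloor(c_h-1)/\mu\rfloor+1$, so $c_d\ge c_h$ and $c_d/c_h\ge(1-\varepsilon)/\mu$. If $x<c_d$, then $\lceil\mu x\rceil<c_h$ and the query returns nothing. We therefore consider only queries with $x\ge c_d$.

A slate contains at most $k=\lfloor B/c_d\rfloor$ decoys. If $T$ consists of hidden statements and $|S|\ge d'|T|n/k$, then condition (i) holds with $d=(1-\varepsilon)d'/\mu$. It remains to find pairs $(S,T)$ that satisfy (ii) with $d'$ large.

**Patterns.** For a multiple $P$ of $R!$, the *pattern* of length $P$ has entries $\min\{R,\lfloor P/z\rfloor\}$ for $z\in[P]$. For each $\ell\in[R]$, exactly $P/\ell$ entries are at least $\ell$. The entries therefore sum to $PH_R$.

### A.4 Proof of Theorem 3.5

Choose a multiple $P$ of $R!$ with $R\le\varepsilon\gamma P$, and let $m=\lceil P/\varepsilon\rceil$. Form $m$ types of $\lfloor n/m\rfloor$ identical agents. The remaining agents have utility $0$ for everything.

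- A decoy gives utility $\ell$ to $\lceil\gamma P/\ell\rceil$ types, for some $\ell\in[R]$, and $0$ to the others.
- A hidden statement assigns the entries of the pattern to $P$ distinct types, and $0$ to the others.

Include all such statements. Then $|\mathcal U|=O(B)$.

At level $\ell$, every statement is supported by at most $P/\ell$ types. Answer a query at this level with the level-$\ell$ decoy whose types have the most members in $S$, or the most weight. This answer is $(\gamma,\mu)$-accurate, so the output $W$ consists of decoys.

Summed over types, the utility of a decoy is at most $\gamma P+R\le(1+\varepsilon)\gamma P$. Let $S$ consist of the $P$ types with the lowest utility for $W$. Each of them has utility at most
$$Y=\frac{(1+\varepsilon)\gamma Pk}{m-P}\le\frac{1+\varepsilon}{1-\varepsilon}\cdot\frac{\gamma Pk}m .$$
Let $T$ contain $\lfloor(Y+b)/(PH_R)\rfloor+1$ copies of each of the $P$ cyclic shifts of the pattern on these types. Then (ii) holds, and $|T|\le(Y+b)/H_R+P$. As $n,B\to\infty$,
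$$d'=\frac{|S|\,k}{|T|\,n}\ge(1-o(1))\,\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac{H_R}\gamma .\qquad∎$$

### A.5 Proof of Theorem 3.6

Assume $\varepsilon<1/4$ and take $C=\varepsilon/12$. All asymptotic notation refers to $\xi\to\infty$.

**Agents.** Let $P=R!$, $K=\lfloor\xi/\ln\xi\rfloor$ and
$$a_j=\frac{2(b+PH_R)}\varepsilon\,(1+\varepsilon)^{j-1}.$$
Let $L$ be the largest integer for which $\tau=\lceil2La_L\rceil$ satisfies
$$32H_RL\tau\le\gamma\varepsilon^2K.\tag{4}$$
Then $L=(1+o(1))\ln\xi/\ln(1+\varepsilon)$.

Form $g=\lceil k/K\rceil$ *blocks*. Each block consists of *classes* $1,\dots,L$ with $\nu=\lfloor n/(gL)\rfloor$ agents each. The remaining agents have utility $0$ for everything. Put $q=L\nu/K$. Since $K=o(k)$, we have $q=(1-o(1))n/k$, where $n/k\ge n/B\ge B$.

Draw a secret set $Z\subseteq N$ by including each agent independently with probability $\varepsilon/4$.

**Statements.** Let $h=(1-2\varepsilon)\varepsilon/(1+\varepsilon)$, so that
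$$h\sum_{j'\le j}a_{j'}\le(1-2\varepsilon)a_j.\tag{5}$$
Include all statements of the following two kinds.

- A decoy is specified by a block, a level $\ell$, an index $j$, and a set of at most $qa_j/\ell$ agents from classes $j,\dots,L$ of that block. These agents have utility $\ell$, and all others have utility $0$.
- A hidden statement gives positive utility only to members of $Z$ in one block. For all $j$ and $\ell$, it gives utility at least $\ell$ to at most $hqa_j/(\gamma\ell)$ agents of class $j$.

A block has $Kq$ agents, so
$$\ln|\mathcal U|\le Kq\ln(R+1)+O(\ln B)=o(\xi n/B).$$
Since $\xi n/B\le D$, we have $\ln|\mathcal U|\le D$ for large $\xi$.

**The hidden statements are not found.** Fix the random bits of the process. Consider the run in which every query is answered by an available decoy with the most supporters, with ties broken in a fixed way. The queries and the output $W$ of this run do not depend on $Z$.

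Fix one of its queries $(S,\ell,x)$ and a block, and let $S'$ be the part of $S$ in this block. Let $j$ be the largest index such that $S'$ has at least $y=qa_j/\ell$ agents in classes $j,\dots,L$. If there is no such index, some decoy is supported by all of $S'$, so no hidden statement of this block does better.

Otherwise, some decoy has $\lfloor y\rfloor$ supporters in $S'$, and $y\ge q$. By maximality of $j$, fewer than $(1+\varepsilon)y$ agents of $S'$ lie in classes above $j$. In expectation, at most $\varepsilon y/2$ of them belong to $Z$. By Chernoff's bound, at most $\varepsilon y$ of them do, except with probability $e^{-\varepsilon q/6}$. Then, by (5), every hidden statement $\alpha$ of this block satisfies
$$\gamma\cdot\operatorname{sup}(\alpha,S,\ell)\le(1-2\varepsilon)y+\varepsilon y\le\lfloor y\rfloor .$$

There are at most $B$ blocks and $e^{Cn/B}$ queries. So, with probability $1-o(1)$, all answers in this run are $(\gamma,\mu)$-accurate. Let the actual oracle return the same decoy whenever it is accurate, and an optimal statement otherwise. The process then outputs $W$ with probability $1-o(1)$.

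**Agents with low utility.** Some block contains at most $K$ decoys of $W$. We work in this block from now on. Let $\bar u_j$ be the average utility of class $j$ for $W$.

Weight the agents of class $j$ by $1/a_j$. Every decoy then has total weighted utility at most $q$. Hence $\sum_j\nu\bar u_j/a_j\le Kq=L\nu$. Setting $y_j=(1+\varepsilon)\bar u_j+\varepsilon a_j$, we obtain $\sum_jy_j/a_j\le(1+2\varepsilon)L$. This inequality and Cauchy–Schwarz give
$$y_j\le\tau\qquad\text{and}\qquad\sum_j\frac{a_j}{y_j}\ge\frac L{1+2\varepsilon}.\tag{6}$$

By Markov's inequality, at least $\varepsilon\nu/2$ agents of class $j$ have utility at most $(1+\varepsilon)\bar u_j$. Call those among them who lie in $Z$ *eligible*. Since $W$ does not depend on $Z$, Chernoff's bound shows that, with probability $1-o(1)$, every class has at least $\varepsilon^2\nu/16$ eligible agents.

**The blocking slate.** Define
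$$m_j=\Big\lfloor\frac{y_j}{PH_R}\Big\rfloor,\qquad e_j=\Big\lfloor\frac{hqa_j}{\gamma m_jP}\Big\rfloor .$$
By the choice of $a_1$,
$$m_jPH_R>(1+\varepsilon)\bar u_j+b+\varepsilon a_j/2 .\tag{7}$$
Since $h\le\varepsilon$, this implies $e_j\le2qH_R/\gamma$. By (4), $\tau e_j\le\varepsilon^2\nu/16$. In each class $j$, we can therefore choose $\tau$ disjoint groups of $e_j$ eligible agents, indexed by $\mathbb Z_\tau$. Let $S$ be the union of all these groups.

Let $\pi_j$ be the sequence indexed by $\mathbb Z_\tau$ that consists of $m_j$ copies of the pattern followed by zeros. It fits because $m_jP\le y_j\le\tau$. For $z\in\mathbb Z_\tau$, let $\alpha_z$ give utility $\pi_j(z+z')$ to group $z'$ of class $j$, and utility $0$ outside $S$. At level $\ell$, it has $e_jm_jP/\ell\le hqa_j/(\gamma\ell)$ supporters in class $j$, so it is a hidden statement.

Let $T$ consist of these $\tau$ statements, using copies if some coincide. A member of $S$ in class $j$ has utility $m_jPH_R$ for $T$, so (ii) holds by (7). Finally, (6) gives
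$$\frac{|S|}{|T|}=\sum_je_j\ge\frac{hqH_R}\gamma\sum_j\frac{a_j}{y_j}-L\ge(1-o(1))\,\frac{1-2\varepsilon}{(1+\varepsilon)(1+2\varepsilon)}\cdot\frac{H_R\ln\xi}\gamma\cdot\frac nk .$$
Thus $d'\ge(1-O(\varepsilon))H_R(\ln\xi)/\gamma$ with probability $1-o(1)$ over $Z$ and the random bits of the process. By averaging, some fixed $Z$ makes the process fail with probability $1-o(1)$. ∎
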